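# The Gorenstein core of a Nakayama algebra: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel proved that the non-projective indecomposable Gorenstein projective modules over a Nakayama algebra, together with their projective covers, form the module category of a self-injective Nakayama algebra. We give a short proof. A single vanishing statement for $\operatorname{Ext}^1$ shows that a suitable endomorphism ring is self-injective, and that its modules induce Gorenstein projective modules. The elementary modules and the resolution quiver criteria follow as consequences.

*2020 Mathematics Subject Classification.* 16G10, 16G50, 16E05.

&nbsp;

Let $\Lambda$ be an artin algebra which is a Nakayama algebra and has no simple projective module. Modules are left modules of finite length. We write $\operatorname{gp}\Lambda$ for the category of Gorenstein projective modules, and $\operatorname{gp}_0\Lambda$ for its subcategory of modules with no non-zero projective summand.

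Let $\mathcal X$ be the set of tops of the indecomposable modules in $\operatorname{gp}_0\Lambda$. The *Gorenstein core* $\mathcal C$ consists of the direct sums of modules in $\operatorname{gp}_0\Lambda$ and projective covers $P(S)$ with $S\in\mathcal X$. The five propositions below are due to Ringel [R2], and we keep his numbering. The first is the main theorem.

**Proposition 1.** *The subcategory $\mathcal C$ of $\operatorname{mod}\Lambda$ is closed under kernels, cokernels, extensions, projective covers and minimal left $\Lambda$-approximations. It is equivalent to $\operatorname{mod}\Lambda'$, where*
$$\Lambda'=\operatorname{End}\Big(\bigoplus_{S\in\mathcal X}P(S)\Big)^{\mathrm{op}}$$
*is a self-injective Nakayama algebra. The inclusion of $\mathcal C$ into $\operatorname{gp}\Lambda$ yields an equivalence of stable categories $\underline{\operatorname{mod}}\,\Lambda'\to\underline{\operatorname{gp}}\,\Lambda$. The algebra $\Lambda'$ is connected whenever $\Lambda$ is connected and $\mathcal C\ne0$.*

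A non-zero module in $\operatorname{gp}_0\Lambda$ is *elementary* if none of its proper non-zero factor modules is Gorenstein projective.

**Proposition 2.** *Up to isomorphism, the elementary modules are pairwise orthogonal bricks.*

(a) *The modules in $\mathcal C$ are those which have a filtration with elementary factors.*

(b) *Let $\Lambda$ be connected and $\mathcal C\neq0$. Then each simple module is a composition factor of exactly one elementary module, and has multiplicity one there.*

(c) *A non-zero module in $\operatorname{gp}_0\Lambda$ is elementary if and only if none of its proper non-zero submodules is Gorenstein projective.*

As usual, $\Omega$ denotes the syzygy and $\tau$ the Auslander–Reiten translation.

**Proposition 3.** *For any module $M$, the following are equivalent.*

(i) $M\in\mathcal C$.

(ii) $\operatorname{top}M\in\operatorname{add}\mathcal X$ *and* $\operatorname{soc}M\in\operatorname{add}\tau^-\mathcal X$.

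(iii) $\operatorname{top}M\in\operatorname{add}\mathcal X$ *and* $\operatorname{top}\Omega M\in\operatorname{add}\mathcal X$.

A simple module $S$ is *red* if $\operatorname{rad}P(S)$ is projective, that is, if $S$ has projective dimension one. Otherwise $S$ is *black*, and $P(S)$ is called *minimal projective*. Put $\gamma S=\tau\operatorname{soc}P(S)$; this map goes back to Gustafson [G]. The *resolution quiver* has the simple modules as vertices, with arrows $S\to\gamma S$. A cycle is *black* if all its vertices are black.

**Proposition 4.** *For an indecomposable non-projective module $M$, the following are equivalent.*

(i) *$M$ is Gorenstein projective.*

(ii) *Each non-zero term of the minimal projective resolution of $M$ is minimal projective.*

(iii) *For some $n\ge1$ there is an exact sequence $0\to M\to P_{n-1}\to\dots\to P_0\to M\to0$ with minimal projective modules $P_i$.*

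(iv) *Both $\operatorname{top}M$ and $\operatorname{top}\Omega M$ lie on black cycles.*

Let $s$ be the number of simple modules, and $p$ the least length of an indecomposable projective module. Let $d$ be the least integer $\ge 0$ such that $\gamma^dS$ lies on a cycle for every simple module $S$. Clearly $d\le s-1$.

**Proposition 5.** *Suppose that $p>s$.*

(a) *$\Lambda$ is Gorenstein if and only if all cycles are black. Its Gorenstein dimension is then $2d$, and so is at most $2s-2$.*

(b) *$\Lambda$ is CM-free (that is, $\operatorname{gp}_0\Lambda=0$) if and only if no cycle is black.*

Condition (iv) of Proposition 4 and the dimension formula are Lemma 5 and Propositions 6 and 7 of [R2].

The proof of Proposition 1 in [R2] has three stages. Left $\Lambda$-approximations are determined by a factorization argument, and the Gorenstein projective modules are classified. The elementary modules are then shown to be orthogonal bricks which filter the objects of $\mathcal C$. Finally, the simplification theorem of [R1] shows that $\mathcal C$ is abelian. Shen [S1] follows the brick construction for the analogous category attached to all cycles. Chen, Shen and Zhou [CSZ] obtain the classification from their theory of perfect paths over monomial algebras.

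Here we begin with $\Lambda'$, and we need no prior classification, no bricks and no simplification theorem. The starting point is that $\operatorname{Ext}^1(M,\Lambda)=0$ for every module $M$ with black top (Lemma 2). This makes $\Lambda'$ self-injective, and it carries complete resolutions from $\Lambda'$ to $\Lambda$ (Lemma 4). Sections 2 and 3 contain the whole proof of Proposition 1.

Several ingredients have precedents. The equivalence in Lemma 4 is Auslander's projectivization [ARS, II.2], and its exactness is proved by an argument of Auslander, Platzeck and Todorov [APT]. The closest earlier work is [S1]. There, once the abelian category has been built, it is described by projective presentations, its inclusion is identified with a tensor functor, and periodicity is deduced from self-injectivity. The proof of [S1, Lemma 3.5] also examines the factor module $I/Q$ used in our Lemma 2, in order to show that $Q$ has finite injective dimension. The same pair of adjoint functors occurs for Sen's syzygy filtered algebra [Se]; see [HI] and [SW, Section 3]. Proposition 5(a) was extended in [S2] to connected Nakayama algebras of infinite global dimension.

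**An example.** Take the Kupisch series $(13,13,12,12,12)$, as in [R2]. The cycles are $\{1,4\}$ and $\{2,5\}$, and the only red vertex is $2$. Hence $\mathcal X=\{1,4\}$ and $\Lambda'=\operatorname{End}(P(1)\oplus P(4))^{\mathrm{op}}$. Each of $P(1)$ and $P(4)$ has five composition factors in $\mathcal X$, so $\Lambda'$ has Kupisch series $(5,5)$.

## 1. Notation.

We write $|M|$ for the length of $M$ and $P(M)$ for its projective cover. Isomorphic simple modules are identified.

We use the following textbook facts [ARS, IV.2, VI.2]. An artin algebra is Nakayama exactly when all its indecomposable modules are uniserial, and there are then only finitely many of them. Projective covers, injective envelopes, non-zero submodules and non-zero factor modules of indecomposable modules are again indecomposable. As $\Lambda$ has no simple projective module, $\tau$ permutes the simple modules, transitively if $\Lambda$ is connected. An indecomposable module with top $S$ has the composition factors $S,\tau S,\tau^2S,\dots$, read downwards. Thus, for $M$ indecomposable and non-projective with top $S$,
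$$\operatorname{top}\Omega M=\tau\operatorname{soc}M=\tau^{|M|}S,\qquad \operatorname{soc}\Omega M=\operatorname{soc}P(S).\tag{1}$$

A *complete resolution* is a doubly infinite exact complex of projective modules which stays exact under $\operatorname{Hom}(-,\Lambda)$. The last condition means that $\operatorname{Ext}^1(Z,\Lambda)=0$ for the image $Z$ of each differential. The *Gorenstein projective* modules are the images which occur in complete resolutions. As over any artin algebra, they are closed under direct sums, direct summands and $\Omega$.

## 2. Modules with black top.

The first lemma is well known; see for instance [S1, Lemma 3.1].

**Lemma 1.** *An indecomposable module $V$ with a non-zero projective submodule $U$ is projective.*

Proof. Let $\pi\colon P(V)\to V$ be the projective cover. The submodule $\pi^{-1}(U)\cong U\oplus\operatorname{Ker}\pi$ of $P(V)$ is indecomposable, so $\operatorname{Ker}\pi=0$. $\square$

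**Lemma 2.** (a) *If $\operatorname{top}M$ is a direct sum of black simple modules, then $\operatorname{Ext}^1(M,\Lambda)=0$.*

(b) *If $M$ is indecomposable and non-projective with red top, then $\operatorname{Ext}^1(M,\Lambda)\ne0$.*

Proof. (a) Let $Q$ be indecomposable projective, with injective envelope $I$. By Lemma 1, all modules between $Q$ and $I$ are projective. Hence all composition factors of $I/Q$ are red. Every non-zero factor module of $M$ has a black composition factor, so $\operatorname{Hom}(M,I/Q)=0$. This group maps onto $\operatorname{Ext}^1(M,Q)$.

(b) The module $Q=\operatorname{rad}P(M)$ is projective. If $\operatorname{Ext}^1(M,Q)=0$, the inclusion $\Omega M\to Q$ extends to a map $P(M)\to Q$. This gives a nilpotent endomorphism of $P(M)$ which is the identity on $\Omega M\neq0$, a contradiction. $\square$

Part (b) of the next lemma is [R2, Lemma 2].

**Lemma 3.** *Let $M$ be indecomposable and non-projective.*

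(a) *If $\operatorname{top}M$ is black, then $\Omega M$ is not projective.*

(b) *If $\Omega M$ is not projective, then $\operatorname{top}\Omega^2M=\gamma\operatorname{top}M$.*

Proof. For (a), apply Lemma 1 to $\Omega M\subseteq\operatorname{rad}P(M)$. For (b), formula (1) gives $\operatorname{top}\Omega^2M=\tau\operatorname{soc}\Omega M=\tau\operatorname{soc}P(M)$. $\square$

Lemmas 2(b) and 3(a) together give the following.

**Corollary.** *If $M$ is an indecomposable module in $\operatorname{gp}_0\Lambda$, then $\operatorname{top}M$ is black, and $\Omega M$ is again an indecomposable module in $\operatorname{gp}_0\Lambda$.*

## 3. The Gorenstein core.

Call a set $\mathcal S$ of simple modules *closed* if its elements are black and $\gamma\mathcal S\subseteq\mathcal S$. For such a set, put
$$P=\bigoplus_{S\in\mathcal S}P(S),\qquad \Gamma=\operatorname{End}(P)^{\mathrm{op}}.$$
Let $\mathcal C(\mathcal S)$ be the category of modules $M$ with $\operatorname{top}M$ and $\operatorname{top}\Omega M$ in $\operatorname{add}\mathcal S$. Equivalently, $M$ is the cokernel of a map in $\operatorname{add}P$. This category is closed under projective covers and, by the horseshoe lemma, under extensions.

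**Lemma 4 (Embedding Lemma).** *Let $\mathcal S$ be closed.*

(a) *The functor $G=P\otimes_\Gamma-\colon\operatorname{mod}\Gamma\to\operatorname{mod}\Lambda$ is exact and fully faithful, with essential image $\mathcal C(\mathcal S)$.*

(b) *$\Gamma$ is a self-injective Nakayama algebra.*

(c) *All modules in $\mathcal C(\mathcal S)$ are Gorenstein projective.*

Proof. (a) Let $F=\operatorname{Hom}(P,-)$ be the right adjoint of $G$. The functor $F$ is exact and $G$ is right exact, so $G$ takes values in $\mathcal C(\mathcal S)$. The adjunction maps $N\to FGN$ and $GFM\to M$ are invertible for $N=\Gamma$ and $M=P$. Passing to cokernels, they are invertible for all $N\in\operatorname{mod}\Gamma$ and all $M\in\mathcal C(\mathcal S)$. So $G$ is an equivalence onto $\mathcal C(\mathcal S)$.

If $M\in\mathcal C(\mathcal S)$ is indecomposable and non-projective, Lemma 3 gives $\operatorname{top}\Omega^2M=\gamma\operatorname{top}M\in\mathcal S$. Hence $\mathcal C(\mathcal S)$ is closed under $\Omega$. For any $\Gamma$-module $N$, the minimal projective resolution $P_\bullet$ of $GN$ therefore has its terms in $\operatorname{add}P$. Then $FP_\bullet$ is a projective resolution of $N$, and $GFP_\bullet\cong P_\bullet$ has no homology in positive degrees. Thus $\operatorname{Tor}_1^\Gamma(P,N)=0$, and $G$ is exact.

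(b) If $N$ is indecomposable, so is $GN$. By (a), the poset of submodules of $N$ embeds into that of $GN$, which is a chain. So $\Gamma$ is Nakayama.

The functor $G$ takes an exact sequence $0\to\Gamma\to L\to N\to0$ to an exact sequence $0\to P\to GL\to GN\to0$. The latter splits by Lemma 2(a). Applying $F$, we see that the former splits too. So $\Gamma$ is self-injective.

(c) By (b), every $\Gamma$-module $N$ is an image in a doubly infinite exact complex of projective $\Gamma$-modules. Applying $G$ gives an exact complex of projective $\Lambda$-modules. Its images lie in $\mathcal C(\mathcal S)$, and $GN$ is one of them. By Lemma 2(a), it is a complete resolution. $\square$

**Proof of Propositions 1 and 3.** By the Corollary and Lemma 3(b), the set $\mathcal X$ is closed and $\operatorname{gp}_0\Lambda\subseteq\mathcal C(\mathcal X)$. By Lemma 4(c), $\mathcal C(\mathcal X)\subseteq\operatorname{gp}\Lambda$. The indecomposable projective modules in $\mathcal C(\mathcal X)$ are the $P(S)$ with $S\in\mathcal X$. Therefore
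$$\mathcal C=\mathcal C(\mathcal X).$$

This is the equivalence of (i) and (iii) in Proposition 3. To compare (ii) and (iii), we may take $M$ indecomposable. If $M$ is not projective, they agree by (1). If $M=P(S)$, both say that $S\in\mathcal X$, since $\gamma\mathcal X\subseteq\mathcal X$.

Now use Lemma 4 with $\mathcal S=\mathcal X$, so that $\Gamma=\Lambda'$. It shows that $\Lambda'$ is a self-injective Nakayama algebra, that $\mathcal C\simeq\operatorname{mod}\Lambda'$, and that $\mathcal C$ is closed under kernels and cokernels. Closure under extensions and projective covers was noted above. Three assertions remain.

*Approximations.* As $\Lambda'$ is self-injective, each $M\in\mathcal C$ embeds into some $P'\in\operatorname{add}P$ with cokernel in $\mathcal C$. By Lemma 2(a), this embedding is a left $\Lambda$-approximation. The target of the minimal one is a summand of $P'$, so it lies in $\mathcal C$.

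*Stable categories.* If a map $M\to M'$ in $\mathcal C$ factors through a projective $\Lambda$-module, it factors through $P(M')\in\operatorname{add}P$. Hence $\underline{\operatorname{mod}}\,\Lambda'\to\underline{\operatorname{gp}}\,\Lambda$ is fully faithful. It is dense because $\operatorname{gp}_0\Lambda\subseteq\mathcal C$.

*Connectedness.* For $S\in\mathcal X$, let $k(S)\geq1$ be minimal such that $S^+=\tau^{k(S)}S$ lies in $\mathcal X$. Choose an indecomposable $M\in\operatorname{gp}_0\Lambda$ with top $S$. Then $\tau^{|M|}S=\operatorname{top}\Omega M\in\mathcal X$, so
$$k(S)\le|M|<|P(S)|.\tag{2}$$
Thus $S^+$ is a composition factor of $P(S)$, and $\operatorname{Hom}(P(S^+),P(S))\neq0$. If $\Lambda$ is connected and $\mathcal X$ is not empty, then $S\mapsto S^+$ permutes $\mathcal X$ transitively, and so $\Lambda'$ is connected. $\square$

## 4. The elementary modules.

**Proof of Proposition 2.** For $S\in\mathcal X$, let $E(S)$ be the factor module of $P(S)$ of length $k(S)$. By (2), it is not projective. By (1) and Proposition 3, it is the shortest non-zero factor module of $P(S)$ which lies in $\mathcal C$. A simple object of the abelian category $\mathcal C$ is indecomposable with top in $\mathcal X$. Hence the simple objects are exactly the modules $E(S)$. In particular, they lie in $\operatorname{gp}_0\Lambda$.

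A module which is elementary, or which satisfies the condition in (c), is indecomposable. So let $M\in\operatorname{gp}_0\Lambda$ be indecomposable. Its non-zero factor modules are not projective, and by Lemma 1 neither are its non-zero submodules. Any of these is therefore Gorenstein projective if and only if it lies in $\mathcal C$. Thus both conditions say that $M$ is a simple object of $\mathcal C$. This proves (c). Schur's lemma shows that the elementary modules are orthogonal bricks. Assertion (a) holds because $\mathcal C$ is a length category closed under extensions.

In (b), the simple modules form a single $\tau$-cycle. The composition factors of $E(S)$ form the arc of this cycle which starts at $S$ and stops just before $S^+$. These arcs partition the cycle. $\square$

## 5. The resolution quiver.

**Proof of Proposition 4.** (i) $\Rightarrow$ (ii). Apply the Corollary repeatedly.

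(ii) $\Rightarrow$ (iii). By Lemma 3, no $\Omega^iM$ is projective, and $\mathcal S=\{\operatorname{top}\Omega^iM\mid i\ge0\}$ is closed. By Lemma 4, $M\cong GN$ for an indecomposable non-projective module $N$ over the self-injective Nakayama algebra $\Gamma$. Over $\Gamma$, the syzygy permutes the finitely many indecomposable non-projective modules, so $\Omega^nN\cong N$ for some $n\ge1$. Apply $G$ to the first $n$ steps of the minimal projective resolution of $N$. Each term is indecomposable, so it is sent to some $P(S)$ with $S\in\mathcal S$.

(iii) $\Rightarrow$ (iv). Splicing copies of the sequence gives a periodic projective resolution $P_\bullet$ of $M$. Each $P_i$ is indecomposable with black top. By Lemma 3(a) and induction, $\Omega^iM$ is non-projective with projective cover $P_i$. By Lemma 3(b), $\operatorname{top}P_{i+2}=\gamma\operatorname{top}P_i$. So $\operatorname{top}P_0$ and $\operatorname{top}P_1$ lie on black cycles.

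(iv) $\Rightarrow$ (i). The vertices on black cycles form a closed set, and Lemma 4(c) applies. $\square$

## 6. Gorenstein algebras.

We use the following characterization, due to Hoshino [H]; see also [CSZ, Section 2]. An artin algebra is Gorenstein of dimension at most $v$ if and only if $\Omega^vM$ is Gorenstein projective for every module $M$. The test modules $H(S)$ below, and the way they are used, come from [R2].

**Proof of Proposition 5.** We may work block by block, so let $\Lambda$ be connected. For $S$ simple, let $H(S)$ be the factor module of $P(S)$ of length $s$. It is not projective, since $p>s$. By (1), $\operatorname{top}\Omega H(S)=\tau^sS=S$. Hence $\Omega^2H(S)$ has length $|P(S)|-|\Omega H(S)|=s$, and Lemma 3(b) gives $\Omega^2H(S)\cong H(\gamma S)$. For all $m\geq 0$, it follows that
$$\Omega^{2m}H(S)\ \text{ and }\ \Omega^{2m+1}H(S)\ \text{ are non-projective, with top }\gamma^mS.\tag{3}$$

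(b) If no cycle is black, then $\operatorname{gp}_0\Lambda=0$ by Proposition 4. If $S$ lies on a black cycle, then $H(S)\in\operatorname{gp}_0\Lambda$ by (3) and Proposition 4.

(a) Let $\Lambda$ be Gorenstein, and let $S$ lie on a cycle. For large $m$, the module $\Omega^{2m}H(S)$ is Gorenstein projective. By (3) and Proposition 4, the cycle through $\gamma^mS$ is black. This is the cycle through $S$.

Conversely, suppose that all cycles are black, and let $\mathcal S$ be the closed set of their vertices. Let $M$ be indecomposable. By Lemma 3(b), each of $\Omega^{2d}M$ and $\Omega^{2d+1}M$ is zero or has top of the form $\gamma^dS$, which lies in $\mathcal S$. So $\Omega^{2d}M$ lies in $\mathcal C(\mathcal S)$, and it is Gorenstein projective by Lemma 4(c). Hence $\Lambda$ is Gorenstein of dimension at most $2d$.

If $d\ge1$, choose $S$ with $\gamma^{d-1}S\notin\mathcal S$. By (3) and Proposition 4, $\Omega^{2d-1}H(S)$ is not Gorenstein projective. So the dimension is exactly $2d$. $\square$
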